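\documentclass[11pt]{article}
\usepackage{mathpazo,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\cugc}{\textsc{Covering-UGC}}

\title{Hard-to-cover CSPs without the invariance principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of assignments \emph{covers} a CSP instance if no constraint is
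violated by all of them. Assuming the covering Unique Games Conjecture of
Dinur and Kol, Bhangale, Harsha and Varma proved that a predicate over a
finite alphabet is hard to cover exactly when it is not odd. Their analysis
rests on Mossel's invariance principle.

We give a short, self-contained proof of their theorem, with the same
parameters. We place the long code on a torus, measure the distance to an
independent set, and read a labeling off the partial derivatives of this
distance. The analysis needs one inequality, of the type due to Falik and
Samorodnitsky. We prove it in about a page from $\ln z\le z-1$ and the
Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

A proper coloring of a graph with $2^t$ colors is the same thing as a family
of $t$ cuts that together contain every edge. Replacing cuts by assignments
and edges by arbitrary constraints leads to the \emph{covering number} of a
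constraint satisfaction problem (CSP), which is the least number of
assignments needed so that each constraint is satisfied by one of them. This
parameter originates in the work of Guruswami, H{\aa}stad and
Sudan~\cite{GHS} on hypergraph coloring, and Dinur and Kol~\cite{DK} began
its systematic study. For a predicate $P\subseteq\Z_q^k$, the problem
\textsc{Covering}-$P$-CSP$(c,t)$ asks for a cover by $t$ assignments, under
the promise that $c$ assignments suffice.

Call $P$ \emph{odd} if every $k$-tuple can be moved into $P$ by adding the
same constant to all its entries. For such a predicate, the $q$ translates
of any one assignment cover every instance. Dinur and Kol asked whether all
the remaining predicates are hard. They formulated a covering version
\cugc$(c)$ of the Unique Games Conjecture, and derived from it the hardness
of non-odd predicates that support a balanced pairwise independent
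distribution. Bhangale, Harsha and Varma~\cite{BHV} then answered the
question in full under the same conjecture.

\subsection{Our results}

We give a new proof of the main theorem of~\cite{BHV}. Throughout,
predicates are nonempty, since otherwise no constraint can be covered at
all.

\begin{theorem}[{\cite[Theorem~1.1]{BHV}}]\label{thm:main}
Assume \cugc$(c)$, and fix $q,k,t\in\mathbb N$ and a non-odd predicate
$P\subseteq\Z_q^k$. Then \textsc{Covering}-$P$-CSP$(2cq,t)$ is
$\mathrm{NP}$-hard.
\end{theorem}

We also recover the stronger independent-set statement from which it is
derived in~\cite{BHV} (Theorem~\ref{thm:basic} below). The unconditional
results of that paper on parity predicates are separate, and we do not treat
them.

The original proof checks that a certain test distribution has connected
support. It then invokes a theorem of Mossel~\cite{Mos}, which depends on
the invariance principle, hypercontractivity and Gaussian estimates, and it
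decodes lists of labels from the Efron--Stein decomposition. The proof here
needs none of these tools. Apart from the conjecture, it assumes only basic
real analysis.

\subsection{Techniques}

\paragraph{The test.}
The outline of the reduction is that of~\cite{BHV}, which draws on Bansal
and Khot~\cite{BK} and on the duplicate labels of Dinur and Kol~\cite{DK}.
As in Holmerin~\cite{Hol}, we prove soundness by excluding large independent
sets. We change the alphabet of the long code from $\Z_q^2$ to the cycle
$\Z_{2q}$. For a fixed pattern $a\in\Z_q^k$, the $k$ queries are roundings of
the translates of one point by $2a_1,\dots,2a_k$. A cycle of even length can
be cut into adjacent pairs in two ways, and in each coordinate one of the
two ways is insensitive to the rounding. This gives completeness.

\paragraph{Soundness.}
We extend an independent set to a function on the continuous torus, which
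equals $1$ on the set and falls to $0$ at sup-distance $1$. Independence
says that $k$ translates of this function are never positive simultaneously.
The function therefore vanishes on a $1/k$ fraction of the torus, and so it
has noticeable variance. Because it is $1$-Lipschitz in the sup metric, the
averages $\E|\partial_i f|$ sum to at most $1$ and can serve directly as the
probabilities of the labels. The resulting labeling has value at least the
sum of the squares of these averages. This sum is precisely what the
Falik--Samorodnitsky inequality bounds from below in terms of the variance.

\paragraph{Sources of the ideas.}
The closest precedent is OpenAI's work on three-colorable
graphs~\cite{OAI}. It also turns an independent set into sup-Lipschitz bump
functions on a torus, and it extracts lists of labels from them with the
junta theorem of Austin~\cite{Aus}. Austin himself applies that theorem to
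distance functions, and proves it using hypercontractivity of the heat
semigroup. Our Theorem~\ref{thm:inf} is a torus form of the inequality with
which Falik and Samorodnitsky~\cite{FS} reproved the theorem of Kahn, Kalai
and Linial~\cite{KKL}; see also Rossignol~\cite{Ros}. We follow their
martingale argument. It uses a crude version of the classical logarithmic
Sobolev inequality~\cite{Gro,Wei}. Averaging over the neighbors of a vertex
is standard~\cite{KKMO}. Our contribution is the test on $\Z_{2q}$, which
makes this geometry available for every predicate, together with the direct
decoding, which removes the need for juntas and lists.

\subsection{Recent work on approximate coloring}

Dinur, Mossel and Regev~\cite{DMR} used the invariance principle to prove
conditional hardness of coloring a $3$-colorable graph with constantly many
colors. Two preprints from 2026 make this hardness unconditional. Fei, Minzer
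and Wang~\cite{FMW} prove the $4$-to-$1$ Games Conjecture and apply the
reductions of~\cite{GS,KOWZ}. OpenAI~\cite{OAI} reduces from Label Cover,
using a layered construction, Austin's theorem and a Ramsey-theoretic
alignment lemma.

Either result yields the conclusion of Theorem~\ref{thm:main} without the
conjecture, as follows. If $P$ is not odd, there are tuples $h$ and $p$,
differing in a single position $j$, such that $p\in P$ and no constant shift
of $h$ lies in $P$. Replace each edge $xy$ of a graph by a constraint with
literal vector $h$, having $x$ in position $j$ and $y$ elsewhere. For a
proper $3$-coloring, the indicators of the color classes, multiplied by
$p_j-h_j$, form a cover. Conversely, a cover of size $t$ is a proper
$q^t$-coloring. That route gives more, but it inherits the whole of a much
longer proof. Our aim is a complete argument for Theorem~\ref{thm:main} that
is short, and we make no use of these results.

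\subsection*{Organization}

Section~\ref{sec:prelims} fixes the definitions and states the analytic
inequality. Section~\ref{sec:ug} contains the reduction and the proof of
Theorem~\ref{thm:main}. The inequality is proved in Section~\ref{sec:inf}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Covering CSPs}

We write $[L]=\{1,\dots,L\}$, and $\bar b$ for a vector all of whose entries
equal $b$.

\begin{definition}[$P$-CSP]
Let $P\subseteq\Z_q^k$. An instance of $P$-CSP is a hypergraph
$\calG=(\calV,\calE)$ with $\calE\subseteq\calV^k$, together with a literal
vector $h_e\in\Z_q^k$ for each $e\in\calE$. For an assignment
$\varphi:\calV\to\Z_q$ and a constraint $e=(z_1,\dots,z_k)$, put
$\varphi(e)=(\varphi(z_1),\dots,\varphi(z_k))$. We say that $\varphi$
\emph{covers} $e$ if $\varphi(e)+h_e\in P$. The instance is
\emph{$t$-coverable} if some $t$ assignments together cover all of $\calE$.
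\end{definition}

Thus $P$ is non-odd if and only if there is an $h\in\Z_q^k$ with
$h+\bar b\notin P$ for all $b\in\Z_q$. A set $I\subseteq\calV$ is
\emph{independent} if $I^k\cap\calE=\emptyset$. Its \emph{density} is
$|I|/|\calV|$.

\subsection{Unique Games}

A \emph{unique game} $G$ with label set $[L]$ is a bi-regular bipartite
graph $(U,V,E)$ carrying a permutation $\pi_{uv}$ of $[L]$ on each edge. A
labeling $\ell:U\cup V\to[L]$ satisfies the edge $(u,v)$ when
$\pi_{uv}(\ell(v))=\ell(u)$. The \emph{value} of $G$ is the largest fraction
of edges satisfied by one labeling. The game is \emph{$c$-coverable} if
there is a list of $c$ labelings in which each $u\in U$ finds one that
satisfies all the edges at $u$. We write $N(u)$ for the set of neighbors
of $u$.

\begin{conjecture}[\cugc$(c)$, Dinur and Kol~\cite{DK}]
For each small enough $\eta>0$ there is an $L$ for which it is
$\mathrm{NP}$-hard to tell $c$-coverable unique games with label set $[L]$
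from those of value at most $\eta$.
\end{conjecture}

For a vector $x$ indexed by $[L]$ and a permutation $\pi$, let
$(x\circ\pi)_i=x_{\pi(i)}$.

\subsection{Analysis of Lipschitz functions over the torus}

Let $\T_m=\R/m\Z$ be the circle of length $m$. We give $\T_m^L$ the uniform
probability measure and the sup metric $d$, so that $d(\xi,\xi')$ is the
largest of the circle distances between $\xi_i$ and $\xi'_i$. A Lipschitz
function $f:\T_m^L\to\R$ is differentiable almost everywhere. (The functions
to which we apply this in Section~\ref{sec:ug} are piecewise linear.) We
define the \emph{influence} of coordinate $i$ to be
\[
  \Inf_i[f]:=\E|\partial_i f| .
\]
Suppose $f$ is $1$-Lipschitz. At a point of differentiability, its
derivative in the direction $(\operatorname{sign}\partial_i f)_{i\in[L]}$ is
$\sum_i|\partial_i f|$. Hence
\begin{equation}\label{eq:lip}
  \sum_{i}|\partial_i f|\le 1\ \text{ almost everywhere,}
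  \qquad\text{and so}\qquad \sum_i\Inf_i[f]\le 1 .
\end{equation}
The next theorem, proved in Section~\ref{sec:inf}, says that the influences
cannot all be small unless $f$ is nearly constant.

\begin{theorem}[Influence inequality]\label{thm:inf}
If $f:\T_m^L\to\R$ is $1$-Lipschitz and $\lambda>0$, then
\[
  \lambda\,\Var[f]\le m^2\Bigl(1+e^{\lambda}\sum_{i}\Inf_i[f]^2\Bigr).
\]
\end{theorem}

\section{Covering-UG hardness of covering CSPs}\label{sec:ug}

The reduction establishes the following form of~\cite[Theorem~3.1]{BHV}.

\begin{theorem}\label{thm:basic}
Assume \cugc$(c)$. Fix a nonconstant $a\in\Z_q^k$ and a sufficiently small
$\delta>0$. Given a hypergraph $\calG=(\calV,\calE)$ with
$\calE\subseteq\calV^k$, it is $\mathrm{NP}$-hard to distinguish the
following cases.
\begin{itemize}
\item YES Case: There are $2c$ assignments such that, for each $e\in\calE$,
  one of them has $\varphi(e)\in\{a+\bar b: b\in\Z_q\}$.
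\item NO Case: Every independent set of $\calG$ has density less than
  $\delta$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $p\in P$, and choose $h$ with $h+\bar b\notin P$ for all $b$. Then
$a:=p-h$ is nonconstant. Apply Theorem~\ref{thm:basic} with
$\delta\le q^{-t}$, and give every constraint the literal vector $h$.

In the YES case, take all $q$ translates of each of the $2c$ assignments.
For every $e$, one of these $2cq$ assignments has $\varphi(e)=a$, and it
covers $e$ because $a+h=p$.

In the NO case, any $t$ assignments are simultaneously constant on some set
of density at least $q^{-t}$. This set contains a constraint $e$. For each
of the $t$ assignments, $\varphi(e)+h$ has the form $h+\bar b$, so $e$ is
not covered. An algorithm for \textsc{Covering}-$P$-CSP$(2cq,t)$ would
therefore distinguish the two cases.
\end{proof}

We turn to Theorem~\ref{thm:basic}. Given a unique game $G$, let
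$\calV=V\times\Z_{2q}^L$. The constraints of $\calG$ are all the possible
outputs of the following test. For fixed $q,k,L$ they can be listed in
polynomial time. Note that $2a_j$ is a well-defined element of $\Z_{2q}$.

\paragraph{Long code test $\mathcal T$}
\begin{enumerate}
\item Pick $u\in U$ and $w_1,\dots,w_k\in N(u)$, with repetition allowed.
\item Pick $s\in\Z_{2q}^L$ and $y_1,\dots,y_k\in\{0,1\}^L$, and set
  $x_j:=s+\overline{2a_j}+y_j\in\Z_{2q}^L$.
\item Output the constraint
  $\bigl((w_1,x_1\circ\pi_{uw_1}),\dots,(w_k,x_k\circ\pi_{uw_k})\bigr)$.
\end{enumerate}

\begin{lemma}[Completeness]\label{lem:comp}
If $G$ is $c$-coverable, then $\calG$ is in the YES case.
\end{lemma}

\begin{proof}
For each of the $c$ labelings $\ell$ and each $r\in\{0,1\}$, define
\[
  \varphi_{\ell,r}(v,x):=\Bigl\lfloor \frac{x_{\ell(v)}-r}{2}\Bigr\rfloor
  \in\Z_q .
\]
Consider an output of the test, and take a labeling $\ell$ that satisfies
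all the edges at $u$. Put $i=\ell(u)$ and write $s_i=2b+r$ with
$r\in\{0,1\}$. For every $j$,
\[
  (x_j\circ\pi_{uw_j})_{\ell(w_j)}=(x_j)_i=2(a_j+b)+r+(y_j)_i .
\]
So $\varphi_{\ell,r}$ gives the $j$-th variable the value $a_j+b$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $\calG$ has an independent set of density at least $\delta$, then $G$ has
value at least $\exp(-32kq^2/\delta^2)$.
\end{lemma}

\begin{proof}
Let $I$ be the independent set and let $I_v=\{x:(v,x)\in I\}$. Put $m=2q$,
and regard $\Z_{2q}^L$ as the set of integer points of $\T_m^L$. For
$v\in V$ and $u\in U$, define functions on $\T_m^L$ by
\[
  f_v(\xi):=\max\{0,\,1-d(\xi,I_v)\},\qquad
  f_u(\xi):=\E_{v\in N(u)}f_v(\xi\circ\pi_{uv}),
\]
with $f_v=0$ if $I_v$ is empty. All these functions are nonnegative and
$1$-Lipschitz.

The integer point nearest to a uniform $\xi$ is itself uniform, and it lies
within distance $1/2$ of $\xi$. Thus $\E f_v$ is at least half the density
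of $I_v$ in $\Z_{2q}^L$. Since $G$ is bi-regular,
\begin{equation}\label{eq:mean}
  \E_u\bigl[\E f_u\bigr]=\E_v\bigl[\E f_v\bigr]\ge\delta/2 .
\end{equation}

\begin{claim}\label{clm:zero}
For each $u\in U$, the function $f_u$ vanishes on a set of measure at least
$1/k$.
\end{claim}

\begin{proof}
Suppose that for some $\xi$ we have $f_u(\xi+\overline{2a_j})>0$ for all
$j\in[k]$. Then for each $j$ there are a neighbor $w_j\in N(u)$ and a point
$x_j\in\Z_{2q}^L$ with
\[
  x_j\circ\pi_{uw_j}\in I_{w_j}\qquad\text{and}\qquad
  d\bigl(x_j-\overline{2a_j},\,\xi\bigr)<1 .
\]
An integer at distance less than $1$ from $\xi_i$ is $\lfloor\xi_i\rfloor$
or $\lfloor\xi_i\rfloor+1$. So, taking $s_i=\lfloor\xi_i\rfloor$, we have
$x_j-\overline{2a_j}-s\in\{0,1\}^L$ for every $j$. The test therefore has an
output lying inside $I$, contrary to independence. Hence $k$ translates of
the zero set of $f_u$ cover the torus.
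\end{proof}

On its zero set, $f_u$ differs from its mean by $\E f_u$. So
Claim~\ref{clm:zero} gives $\Var[f_u]\ge(\E f_u)^2/k$, and
by~\eqref{eq:mean} and convexity,
\[
  \E_u\Var[f_u]\ge\frac{\delta^2}{4k}.
\]
Apply Theorem~\ref{thm:inf} to each $f_u$ with
$\lambda=8km^2/\delta^2=32kq^2/\delta^2$, and average over $u$. The
left-hand side becomes at least $2m^2$, whence
\begin{equation}\label{eq:collision}
  \E_u\sum_i\Inf_i[f_u]^2\ge e^{-\lambda}.
\end{equation}

Now label the vertices $z\in U\cup V$ independently, giving $z$ the label
$i$ with probability at least $\Inf_i[f_z]$. This is possible
by~\eqref{eq:lip}. Differentiating the definition of $f_u$ and using the
triangle inequality, we get
\[
  \Inf_i[f_u]\le\E_{v\in N(u)}\Inf_{\pi_{uv}^{-1}(i)}[f_v].
\]
The expected fraction of satisfied edges is therefore at least
\[
  \E_u\sum_i\Inf_i[f_u]\E_{v\in N(u)}\Inf_{\pi_{uv}^{-1}(i)}[f_v]
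  \ \ge\ \E_u\sum_i\Inf_i[f_u]^2 ,
\]
and \eqref{eq:collision} finishes the proof.
\end{proof}

Theorem~\ref{thm:basic} follows from Lemmas~\ref{lem:comp}
and~\ref{lem:sound} by using the conjecture with a sufficiently small
$\eta<\exp(-32kq^2/\delta^2)$.

\section{Influence inequality for Lipschitz functions}\label{sec:inf}

\noindent\textbf{Theorem~\ref{thm:inf} (Influence inequality) [Restated].}
\emph{If $f:\T_m^L\to\R$ is $1$-Lipschitz and $\lambda>0$, then
$\lambda\,\Var[f]\le m^2\bigl(1+e^{\lambda}\sum_i\Inf_i[f]^2\bigr)$.}

\medskip
We work on $\T_1^L$ and rescale at the end. Write
$|\nabla g|^2=\sum_i(\partial_i g)^2$. Let $A_i$ be the operator that
averages over coordinate $i$, and let $M_i=A_{i+1}\cdots A_L$. Then $M_i$ is
the orthogonal projection onto functions of the first $i$ coordinates. In
particular, $M_0g=\E g$ and $M_Lg=g$.

Let $g$ be a Lipschitz function on the circle $\T_1$. The difference
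$|g(\xi)-g(\xi')|$ is at most the integral of $|g'|$ along either of the two
arcs joining $\xi$ to $\xi'$. Adding the two bounds and averaging over
$\xi'$ gives
\begin{equation}\label{eq:osc}
  |g(\xi)-\E g|\le\tfrac12\E|g'|\qquad\text{for all }\xi\in\T_1 .
\end{equation}

\begin{lemma}[Logarithmic Sobolev inequality]\label{lem:lsi}
Let $g:\T_1^L\to\R$ be Lipschitz, and let $B:\T_1^L\to(0,\infty)$ be
continuous with $\E B=1$. Then $\E[g^2\ln B]\le\E|\nabla g|^2$.
\end{lemma}

\begin{proof}
First let $L=1$. The case $g=0$ is trivial, so by homogeneity assume
$\E g^2=1$. Where $g\ne0$, apply $\ln z\le z-1$ to both terms of
$\ln B=\ln(B/g^2)+\ln g^2$. This gives
\[
  g^2\ln B\le B-2g^2+g^4=(B-1)+(g^2-1)^2 ,
\]
an inequality that also holds where $g=0$. By~\eqref{eq:osc} applied to
$g^2$, and by Cauchy--Schwarz,
\[
  (g^2-1)^2\le\bigl(\E|gg'|\bigr)^2\le\E[(g')^2]
\]
at every point. Taking expectations proves the case $L=1$.

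For general $L$, write $B=B_1\cdots B_L$ with $B_i=M_iB/M_{i-1}B$. Once the
other coordinates are fixed, $B_i$ is a positive continuous function of
$\xi_i$ with mean $1$. The case $L=1$ thus gives
$\E[g^2\ln B_i]\le\E[(\partial_i g)^2]$. Now sum over $i$.
\end{proof}

\begin{lemma}\label{lem:nash}
For every Lipschitz $g:\T_1^L\to\R$ and every $\lambda>0$,
\[
  \lambda\E g^2\le\E|\nabla g|^2+2e^{\lambda}\bigl(\E|g|\bigr)^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\beta:=\E|g|$ is positive. Take $B=(|g|+\beta)/(2\beta)$.
Since $\ln(e^\lambda/B)\le e^\lambda/B$ and $g^2/B\le2\beta|g|$, we have
\[
  \lambda g^2\le g^2\ln B+2e^{\lambda}\beta|g| .
\]
Take expectations and apply Lemma~\ref{lem:lsi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Let $F(\xi)=f(m\xi)$, a Lipschitz function on $\T_1^L$. Then
$\Var[F]=\Var[f]$ and $\Inf_i[F]=m\,\Inf_i[f]$, and \eqref{eq:lip} gives
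$\E|\nabla F|^2\le m^2$.

Let $D_i=M_i-M_{i-1}$ for $i\in[L]$. These are mutually orthogonal
projections with sum $M_L-M_0$, so $\sum_i\E(D_ig)^2=\Var[g]$ for every
bounded measurable $g$. Each $A_i$ is an average of translations. Hence the
$D_i$ preserve Lipschitz functions and, by dominated convergence, commute
with every $\partial_j$ on them. It follows that
\begin{equation}\label{eq:orth}
  \sum_i\E(D_iF)^2=\Var[f],\qquad
  \sum_i\E|\nabla D_iF|^2=\sum_j\Var[\partial_jF]\le m^2 .
\end{equation}
Moreover, $D_iF=M_i(F-A_iF)$, and averaging does not increase the $L^1$
norm. Applying~\eqref{eq:osc} along coordinate $i$, we obtain
\begin{equation}\label{eq:l1}
  \E|D_iF|\le\E|F-A_iF|\le\tfrac12\Inf_i[F]=\tfrac m2\Inf_i[f].
\end{equation}
Apply Lemma~\ref{lem:nash} to each $D_iF$ and sum over $i$.
By~\eqref{eq:orth} and~\eqref{eq:l1},
\[
  \lambda\,\Var[f]\le m^2+\tfrac12e^{\lambda}m^2\sum_i\Inf_i[f]^2 .
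  \qedhere
\]
\end{proof}

\end{document}
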